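\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fq}{\mathbf{F}_q}
\def\mn{\medskip\noindent}

\begin{document}

\title{Subdiffusive random walks on finite transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}

\mn Lee and Peres proved that simple random walk on a finite
transitive graph of degree $d$ has mean square displacement at least
$t/(2d)$ up to its relaxation time, and raised the question of what
happens afterwards. We show that the diffusive bound can break down
within a bounded multiple of the relaxation time, while the walk is
still at a negligible fraction of the diameter $D$ from its starting
point. For every $0<\alpha\le 1$ there are Cayley graphs of arbitrarily
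large diameter on which the distance is of order
$\min((t/d)^\alpha,D)$, and arc-transitive graphs on which it is of
order $\min(t^\alpha,D)$, with absolute constants. On an arc-transitive
graph of large diameter the walk can even stay within distance 4 of its
starting point for any prescribed number of steps. The degrees are
large, so the examples do not decide the conjecture of Lee and Peres
for the shorter range of times $t\le cD^2$.

\mn \textbf{Keywords}\ random walk, rate of escape, transitive graphs,
relaxation time, covering numbers

\section{Introduction}

Let $X_t$ be discrete time simple random walk on a finite connected
vertex-transitive graph with degree $d$ and diameter $D$, and let $R_t$
be the graph distance between $X_0$ and $X_t$. The relaxation time is
$t_{\rm rel}=1/(1-\lambda)$, where $\lambda$ is the second largest
eigenvalue of the transition matrix. Lee and Peres
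\cite[Theorem 1.2]{lp} proved that until this time the walk is at least
diffusive.

\mn \textbf{Theorem 0.} \emph{If $t\le t_{\rm rel}$ then
$ER_t^2\ge t/(2d)$.}

\medskip The factor $d$ is needed, as one sees by adding $d-2$ loops at
each vertex of a cycle. In that example the walk makes one effective
step in about $d$ units of time, and reaches a distance of order $D$ at
a time of order $dD^2$. The factor disappears if the graph is
\emph{arc-transitive}, i.e., if its automorphism group is transitive on
ordered pairs of neighbors. Indeed it enters the proof only when the
largest increment of an equivariant map along an edge is compared with
the average increment, and on an arc-transitive graph these are equal.

In \cite[Remark 2.4]{lp} Lee and Peres ask about the behavior of $R_t$
between the relaxation time and the mixing time, and suggest that the
diffusive bound may persist. Since $R_t\le D$, the natural form of such
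a bound is
\begin{equation}\label{conj}
ER_t^2\ \ge\ c\,\min(t/d,\,D^2)
\end{equation}
with a universal constant $c>0$, and for arc-transitive graphs
\begin{equation}\label{conjarc}
ER_t^2\ \ge\ c\,\min(t,\,D^2).
\end{equation}
Their Conjecture 2.5 is the part of (\ref{conj}) in which $t\le cD^2$.
We will prove that (\ref{conj}) and (\ref{conjarc}) are both false, and
that they remain false if $t/d$ and $t$ are raised to any positive
power. We do not disprove Conjecture 2.5 as it is worded; see the Open
Problem below.

\subsection{Arc-transitive graphs}

Call $f:[1,\infty)\to[1,\infty)$ \emph{admissible} if $f(1)=1$, $f$ is
nondecreasing and unbounded, $f(t)/t$ is nonincreasing, and
$$
f(st)\le f(s)f(t)\qquad\text{for all } s,t\ge 1.
$$
The examples to keep in mind are $t^\alpha$ with $0<\alpha\le1$, and
$1+\log t$. Given an admissible $f$ and an integer $J\ge1$, we put
$$
F(t)=\min(f(t),J)\quad\text{for } t\ge1,\qquad
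F(t)=1\quad\text{for } 0\le t<1.
$$

\begin{theorem}\label{arc}
Let $f$ be admissible, $J\ge1$ and $\eps>0$. There is a finite
connected arc-transitive graph with $J+1\le D\le 2J+2$, whose
transition matrix has all its nontrivial eigenvalues in $[-\eps,\eps]$,
and such that for every $t\ge1$
$$
P\Bigl(\tfrac12F(t)\le R_t\le 2\lfloor F(t)\rfloor+2\Bigr)\ge 1-\eps .
$$
\end{theorem}

\noindent To see that this contradicts (\ref{conjarc}), take
$f(t)=t^\alpha$ with $\alpha<1/2$, $\eps=J^{-2}$ and $t=J^2$. The left
side of (\ref{conjarc}) is then $O(J^{4\alpha})$, and the right side is
$cJ^2$.

The graph can be described informally as follows. A vertex is a
configuration of lamps indexed by a finite set $\Lambda$. There is a
symmetric family of subsets $W_\omega\subset\Lambda$, and a step of the
walk picks one of them at random and changes all of its lamps. The
distance between two configurations is, up to a factor 2, the number of
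sets $W_\omega$ needed to cover the lamps where they differ. We
therefore need a family in which no $J$ members cover $\Lambda$,
although the union of $t$ random members can be covered by about $f(t)$
well chosen ones. The indices $\omega$ will be long words, and the well
chosen words will be obtained by interleaving the $t$ random ones.

\subsection{Vertex-transitive graphs}

Without arc-transitivity it is easy to slow a walk down, by letting
most edges lead nowhere. This is what the factor $d$ in (\ref{conj})
accounts for. Our second result shows that the same rates of escape
occur even when time is measured in units of $d$.

\begin{theorem}\label{vert}
Let $f$ be admissible and $J\ge1$. There is a finite connected Cayley
graph, without loops or multiple edges, with $J+1\le D\le 4J+6$ and
such that for every $t\ge d$
$$
\tfrac18\,F(t/d)\ \le\ ER_t\ \le\ (ER_t^2)^{1/2}\ \le\ 34\,F(t/d).
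$$
\end{theorem}

\noindent Taking $f(t)=t^\alpha$ with $\alpha<1/2$ and $t=dJ^2$
disproves (\ref{conj}). If $\alpha\le 1/4$, comparison with Theorem 0
shows that $t_{\rm rel}\le Cd$ for an absolute constant $C$. Since the
constants in the two theorems do not depend on $f$, we can also let
$\alpha\to0$. This gives the most extreme form of the phenomenon.

\begin{theorem}\label{stay}
Let $K\ge2$ be an integer and $\eps>0$. There is a finite connected
arc-transitive graph with $D>K$ on which
$$
P(R_t\le 4\text{ for all } t\le K)\ge1-\eps,
$$
and a finite connected Cayley graph with $D>K$ on which
$$
P(R_t\le 10\text{ for all } t\le Kd)\ge1-\eps .
$$
\end{theorem}

\noindent These walks are not stuck because they have mixed. In a
finite transitive graph at least half of the vertices are at distance
$D/2$ or more from any given one, since two balls that each contain
more than half of the vertices must meet. So when $K$ is large the
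walks in Theorem \ref{stay} are far from equilibrium throughout the
stated period.

\mn {\bf Open Problem.} In our examples $d$ is much larger than $D^2$,
so the failure of (\ref{conj}) occurs after time $D^2$ and
Conjecture 2.5 of \cite{lp} remains open. In particular we do not know
whether (\ref{conj}) holds with a constant that depends on $d$.
Theorem \ref{vert} shows that an argument for it cannot be insensitive
to the degree in the way that the proof of Theorem 0 is.

\subsection{Related results}

On infinite graphs the picture is quite different. Erschler observed
that equivariant harmonic maps into Hilbert space force
$ER_t^2\ge ct/d$ on every infinite amenable Cayley graph, and Lee and
Peres \cite{lp} extended this to amenable transitive graphs.
Nonamenable transitive graphs have positive speed. Thus no exponent
below $1/2$ can occur on an infinite transitive graph, while Brieussel
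and Zheng \cite{bz}, following Amir and Vir\'ag \cite{av}, showed that
every exponent in $[1/2,1]$ does. Finer bounds on the chance that the
walk stays in a ball were given by Lyons, Peres, Sun and Zheng
\cite{lpsz} and by Hutchcroft \cite{hut}. For finite groups of moderate
growth, the work of Diaconis and Saloff-Coste \cite{dsc} implies the
conjecture of Lee and Peres, as noted in \cite{lp}.

Two of our ingredients are classical. Families in which each point lies
in most of the sets, but many sets are needed for a cover, appear in
the comparison of integral and fractional covers \cite{lov} and in the
construction of pathological submeasures \cite{hc,tal}. The additional
property that we need is that random unions are cheap to cover
(Lemma \ref{upper}). The use of a semidirect product to replace an
orbit of generators by a single one is familiar from the work of Alon,
Lubotzky and Wigderson \cite{alw}.

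\section{A covering problem}\label{cover}

Fix an admissible $f$, an integer $J\ge1$ and $0<\eps<1$. We choose
five constants, in the following order. All but $\delta$ are positive
integers.
\begin{itemize}
\item $T$ satisfies $f(T)\ge J$. Since $f(t)\le t$, we have $T\ge J$.
\item $\delta\in(0,1)$ satisfies
\begin{equation}\label{delta}
(1+\delta)f(t)\le(1-\delta)(\lfloor f(t)\rfloor+1)
\qquad\text{for } t=1,\ldots,T.
\end{equation}
\item $B\ge 4T/\delta$ and $J2^{-B}\le\eps/2$.
\item $M\ge B$ and $f(M/B)\ge J/\delta$.
\item $N\ge T(M+1)$ and $N\ge T^2M^2/\eps$.
\end{itemize}
Define $g(0)=0$ and $g(y)=1/f(M/y)$ for $0<y\le M$. This function is
nondecreasing, $g(M)=1$ and $g(B)\le\delta/J$. For $0\le y\le M$ and
$u\ge1$ we have
\begin{align}
g(y/u)&\ge g(y)/f(u),\label{g1}\\
g(y)&\le (1+uy/M)/f(u).\label{g2}
\end{align}
The first inequality is the submultiplicativity of $f$. For the second,
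if $y\le M/u$ then $g(y)\le g(M/u)=1/f(u)$. Otherwise $1\le M/y<u$, and
the monotonicity of $f(t)/t$ gives $g(y)\le (uy/M)/f(u)$.

\subsection{The sets}

A \emph{letter} is a pair $(i,e)$ with $1\le i\le N$ and $e=\pm1$. We
call $i$ its \emph{site} and $e$ its \emph{sign}. A \emph{word} is a
sequence of $M$ letters with distinct sites. Words are \emph{disjoint}
if no site occurs in two of them. An \emph{assignment} is a set of
letters that contains exactly one of the two letters at each site. For
an assignment $\sigma$ and a word $\omega$, let $\ell(\sigma,\omega)$
be the length of the longest initial segment of $\omega$ whose letters
all belong to $\sigma$.

Let $\Lambda$ be the set of all lists $x=(\sigma_1,\ldots,\sigma_j)$ of
assignments with $0\le j\le J$. We define the score of $\omega$ at $x$
by
$$
s(x,\omega)=\sum_{r=1}^j g(\ell(\sigma_r,\omega)),
$$
and say that $x$ \emph{accepts} $\omega$ if $s(x,\omega)\ge1$. Our sets
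are
$$
W_\omega=\{x\in\Lambda: x\text{ does not accept }\omega\}.
$$
They are nonempty, since they contain the empty list. For
$A\subset\Lambda$, let $\kappa(A)$ be the least number of sets
$W_\omega$ whose union contains $A$, with $\kappa(\emptyset)=0$.

Say that $\sigma$ has a \emph{long match} with $\omega$ if
$\ell(\sigma,\omega)\ge B$. The entries of $x$ without a long match
contribute at most $Jg(B)\le\delta$ to the score. Hence
\begin{equation}\label{long}
\text{if $x$ accepts $\omega$, then}\quad
\sum_{r:\ \ell(\sigma_r,\omega)\ge B}g(\ell(\sigma_r,\omega))
\ \ge\ 1-\delta\ >\ 0 .
\end{equation}

\begin{lemma}\label{all}
$\kappa(\Lambda)=J+1$. Moreover, if $x\in\Lambda$ and $\omega$ is a
uniform random word, then $P(x\notin W_\omega)\le\eps/2$.
\end{lemma}

\begin{proof}
Given at most $J$ words, extend each of them to an assignment. Since
$g(M)=1$, the resulting list accepts all of them, so the corresponding
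sets do not cover $\Lambda$.

In the other direction, take $J+1$ words that have the same sequence of
sites and pairwise different signs on their first $B$ letters. This is
possible since $2^B\ge J+1$. An assignment has a long match with at
most one of these words. By (\ref{long}), a list of at most $J$
assignments cannot accept all of them.

Finally, the signs of a uniform word are fair coin flips, independent
of each other and of the sites. So each entry of $x$ has a long match
with probability $2^{-B}$, and (\ref{long}) shows that $x$ accepts
$\omega$ with probability at most $J2^{-B}\le \eps/2$.
\end{proof}

\subsection{Covering a union}

The next lemma is the heart of the construction. Interleaving $t$ words
packs the first $M/t$ letters or so of each into a single word. This
divides the scores by at most about $f(t)$. We recover the loss by
using about $f(t)$ versions of the interleaved word, which are
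incompatible and so must be matched by different entries of the list.

\begin{lemma}\label{upper}
If $1\le t\le T$ and $\omega_1,\ldots,\omega_t$ are disjoint words,
then
$$
\kappa(W_{\omega_1}\cup\cdots\cup W_{\omega_t})\le\lfloor f(t)\rfloor+1.
$$
\end{lemma}

\begin{proof}
Let $m=\lfloor f(t)\rfloor+1$, so that $m\le T+1\le 2^T$. Since
$N\ge T(M+1)$, we can fix a sequence of $T$ distinct sites that occur
in none of the $\omega_i$. Choose $m$ different ways of putting signs
on these sites, and call the results \emph{headers}. For $1\le k\le m$,
write down the $k$th header, then the first letters of
$\omega_1,\ldots,\omega_t$, then their second letters, and so on.
Let $\beta_k$ be the word formed by the first $M$ letters of this
sequence. We must show that a list $x$ which accepts
$\beta_1,\ldots,\beta_m$ accepts every $\omega_i$.

Suppose that $\sigma$ has a long match with $\beta_k$, and put
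$\ell=\ell(\sigma,\beta_k)\ge B$. Then $\sigma$ contains the $k$th
header and the next $\ell-T$ letters of $\beta_k$. Since
$2T\le\delta\ell/2$ and $(1-\delta/2)(1+\delta)\ge1$, for each $i$
$$
\ell(\sigma,\omega_i)\ \ge\ \Bigl\lfloor\frac{\ell-T}{t}\Bigr\rfloor
\ \ge\ \frac{\ell-2T}{t}\ \ge\ \frac{\ell}{(1+\delta)t}.
$$
Using (\ref{g1}) and $f((1+\delta)t)\le(1+\delta)f(t)$, we get
\begin{equation}\label{loss}
g(\ell(\sigma,\omega_i))\ \ge\
\frac{g(\ell(\sigma,\beta_k))}{(1+\delta)f(t)}.
\end{equation}

An assignment contains at most one of the headers, so each entry of $x$
has a long match with at most one of the $\beta_k$. We may therefore
add up (\ref{loss}) over all $k$ and all entries having a long match
with $\beta_k$, without counting any entry twice. By (\ref{long}) and
(\ref{delta}),
$$
s(x,\omega_i)\ \ge\ \frac{m(1-\delta)}{(1+\delta)f(t)}\ \ge\ 1,
$$
so $x$ accepts $\omega_i$.
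\end{proof}

No other cover is much better.

\begin{lemma}\label{lower}
If $t\ge1$ and $\omega_1,\ldots,\omega_t$ are disjoint words, then
$$
\kappa(W_{\omega_1}\cup\cdots\cup W_{\omega_t})\ge F(t)/2.
$$
\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_j$ be arbitrary words with $0\le j<F(t)/2$.
For each $r\le j$ define an assignment $\sigma_r$ as follows. At the
sites of $\beta_r$ it agrees with $\beta_r$. At any other site that
belongs to some $\omega_i$, it takes the sign opposite to that of
$\omega_i$. At the remaining sites it takes the sign $+1$. Since
$j\le J$, the list $x=(\sigma_1,\ldots,\sigma_j)$ belongs to $\Lambda$,
and it accepts every $\beta_r$.

By construction, the first $\ell(\sigma_r,\omega_i)$ sites of
$\omega_i$ are all sites of $\beta_r$. As the $\omega_i$ are disjoint,
$\sum_i\ell(\sigma_r,\omega_i)\le M$. Applying (\ref{g2}) with $u=t$
gives
$$
\sum_{i=1}^t s(x,\omega_i)\ \le\ \sum_{r=1}^j\sum_{i=1}^t
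\frac{1+t\,\ell(\sigma_r,\omega_i)/M}{f(t)}\ \le\ \frac{2jt}{f(t)}\ <\ t .
$$
So some $\omega_i$ has score less than 1. The list $x$ then lies in
$W_{\omega_i}$ but in none of the $W_{\beta_r}$.
\end{proof}

\section{Arc-transitive graphs}\label{secarc}

\subsection{The graph}

Keep the notation of Section \ref{cover}. Let $q$ be an odd prime with
\begin{equation}\label{q}
q-1\ \ge\ \frac{2}{\eps}\max(|\Lambda|,\,T+1),
\end{equation}
and let $V=\Fq^{\Lambda}$. Write $\supp v$ for the set of nonzero
coordinates of $v\in V$, and let
$$
S=\{v\in V:\ \supp v=W_\omega\text{ for some word }\omega\}.
$$
Then $S=-S$ and $0\notin S$. The graph of Theorem \ref{arc} is the
Cayley graph of $V$ with respect to $S$. We write $|v|$ for the
distance from $0$ to $v$.

\begin{lemma}\label{dist}
For all $v\in V$, $\kappa(\supp v)\le|v|\le2\kappa(\supp v)$. In
particular the graph is connected and $J+1\le D\le 2J+2$.
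\end{lemma}

\begin{proof}
If $v$ is a sum of $j$ elements of $S$, their supports cover $\supp v$.
Conversely, if $j$ sets $W_\omega$ cover $\supp v$, then $v$ is a sum
of $j$ vectors, each of which vanishes outside one of these sets. Since
$q\ge3$, every element of $\Fq$ is a sum of two nonzero elements. So a
vector that vanishes outside $W_\omega$ is a sum of two vectors with
support exactly $W_\omega$. The last statement now follows from
Lemma \ref{all}.
\end{proof}

To check arc-transitivity, consider the group of permutations of the
letters that take two letters with the same site to two letters with
the same site. It acts on words, on assignments and on $\Lambda$. It is
transitive on words and it preserves $\ell$, so each of its elements
$\gamma$ satisfies $\gamma W_\omega=W_{\gamma\omega}$. Let $H$ be the
group of linear maps of $V$ generated by the resulting permutations of
the coordinates and by all invertible diagonal maps. Then $S$ is a
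single orbit of $H$. Thus $H$ acts by graph automorphisms, fixes $0$,
and is transitive on the neighbors of $0$. Together with the
translations, this shows that the graph is arc-transitive.

A step of the walk can be generated as follows. Pick a uniform word
$\omega$, give the coordinates in $W_\omega$ independent uniform
nonzero values, and set the other coordinates to 0. The law of the
resulting vector is $H$-invariant, so it is uniform on $S$.

The eigenvalues of the transition matrix are the Fourier coefficients
of this law. If $a$ is uniform on $\Fq\setminus\{0\}$ and $b\ne0$, then
$Ee^{2\pi iab/q}=-1/(q-1)$. So the eigenvalue indexed by $y\in V$ is
$$
\lambda_y=E\Bigl(-\frac1{q-1}\Bigr)^{|W_\omega\cap\,\supp y|}.
$$
If $y\ne0$, pick $x\in\supp y$. By Lemma \ref{all} and (\ref{q}),
$$
|\lambda_y|\le P(x\notin W_\omega)+\frac1{q-1}\le\eps .
$$

\subsection{The distance of the walk}

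\begin{lemma}\label{sum}
Let $Y_1,\ldots,Y_T$ be independent and uniform on $S$.

\noindent (i) With probability at least $1-\eps$, we have
$|Y_1+\cdots+Y_n|\le2\lfloor F(n)\rfloor+2$ for all $n\le T$.

\noindent (ii) Let $1\le n\le T$, and let $Z\in V$ be independent of
$(Y_1,\ldots,Y_n)$. With probability at least $1-\eps$, we have
$|Y_1+\cdots+Y_n+Z|\ge F(n)/2$.
\end{lemma}

\begin{proof}
Generate the $Y_i$ from independent uniform words $\omega_i$ as above.
Two such words have a site in common with probability at most $M^2/N$.
So the probability that $\omega_1,\ldots,\omega_T$ are not disjoint is
at most $\binom T2M^2/N\le\eps/2$. The support of $Y_1+\cdots+Y_n$ is
contained in $U_n=W_{\omega_1}\cup\cdots\cup W_{\omega_n}$. When the
words are disjoint, Lemmas \ref{all} and \ref{upper} give
$\kappa(U_n)\le\lfloor F(n)\rfloor+1$ for all $n\le T$, and (i) follows
from Lemma \ref{dist}.

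For (ii) we may condition on $Z$ and assume that it is deterministic.
Given the words, a coordinate $x\in U_n$ of $Y_1+\cdots+Y_n+Z$ is the
sum of a uniform nonzero element of $\Fq$ and an independent term. It
therefore vanishes with probability at most $1/(q-1)$. So the support
of the sum contains $U_n$, except on an event of probability at most
$|\Lambda|/(q-1)\le\eps/2$. When it does, and the words are disjoint,
Lemmas \ref{lower} and \ref{dist} give the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arc}]
Only the estimate on $R_t$ is left. Since $\eps$ is arbitrary, it is
enough to prove it with $2\eps$ in place of $\eps$. For $t\le T$ it is
Lemma \ref{sum} with $Z=0$. For $t>T$ we have $F(t)=F(T)=J$. The upper
bound then holds because $D\le 2J+2$. The lower bound is
Lemma \ref{sum}(ii), with $n=T$ and $Z$ the sum of the steps after
time $T$.
\end{proof}

\section{Vertex-transitive graphs}

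Let $V$, $S$ and $H$ be as in Section \ref{secarc}, and fix $w\in S$.
We use the group $G=(V\rtimes H)\times\mathbf{Z}/2$, whose product is
$$
(v,h,c)(v',h',c')=(v+hv',\,hh',\,c+c').
$$
There are two kinds of generators: the \emph{turns} $(0,h,1)$ with
$h\in H$, and the two \emph{moves} $(\pm w,{\rm id},0)$. They form a
symmetric set that does not contain the identity. (The only purpose of
the factor $\mathbf{Z}/2$ is to avoid a loop.) The degree of the Cayley
graph is $d=|H|+2$. Since $H$ contains the nonzero scalars, $d>q-1$.

\begin{lemma}\label{dist2}
The distance from the identity to $(v,h,c)$ is between $|v|$ and
$2|v|+2$. In particular the graph is connected and $J+1\le D\le4J+6$.
\end{lemma}

\begin{proof}
Right multiplication by a turn does not change the first coordinate,
and right multiplication by a move adds an element of $S$ to it. This
gives the lower bound. For the upper bound write
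$v=h_1w+\cdots+h_kw$, with $k=|v|$ and $h_i\in H$. For $i=1,\ldots,k$,
use a turn to make the second coordinate equal to $h_i$, and then apply
the move $(w,{\rm id},0)$. One more turn makes the second coordinate
equal to $h$. If necessary, the turn $(0,{\rm id},1)$ corrects the
third coordinate.
\end{proof}

Start the walk at the identity. Let $\tau_0=0$, let
$\tau_1<\tau_2<\cdots$ be the times of the moves, and let $n_t$ be the
number of moves up to time $t$. If $Y_i$ is the vector added by the
$i$th move, the first coordinate of $X_t$ is
$v_t=Y_1+\cdots+Y_{n_t}$. Let
$$
A=\{\tau_i-\tau_{i-1}\ge2\text{ for } 1\le i\le T+1\}.
$$
Each step is a move with probability $2/d$, so by (\ref{q}) we have
$P(A^c)\le 2(T+1)/d\le\eps$.

\begin{lemma}\label{indep}
Condition on the whole sequence $(\tau_i)$, and suppose that $A$ holds.
Then $Y_1,\ldots,Y_T$ are independent and uniform on $S$, and they are
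independent of $(Y_i)_{i>T}$.
\end{lemma}

\begin{proof}
Let $b_i\in H$ be the product of the second coordinates of the turns
made between times $\tau_{i-1}$ and $\tau_i$. Then $Y_i=\xi_ih_iw$,
where $h_i=b_1\cdots b_i$ and $\xi_i=\pm1$ is the sign of the $i$th
move. Under the conditioning, all the $b_i$ and $\xi_i$ are
independent. On $A$, each of $b_1,\ldots,b_{T+1}$ is a nonempty product
of independent uniform elements of $H$, and so is uniform. It follows
that $h_1,\ldots,h_{T+1}$ are independent and uniform. Since $S$ is the
orbit of $w$, this gives the first claim. The second holds because the
$Y_i$ with $i>T$ are functions of $h_{T+1}$, $(b_i)_{i>T+1}$ and
$(\xi_i)_{i>T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vert}]
Carry out the construction with $\eps=1/(2(4J+6)^2)$, which is at most
$1/200$. Condition on $(\tau_i)$, which determines $n_t$, and suppose
that $A$ holds. By Lemma \ref{indep} we can apply Lemma \ref{sum} as in
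the proof of Theorem \ref{arc}, treating the cases $n_t\le T$ and
$n_t>T$ separately. We find that $|v_t|\le2F(n_t)+2$ with conditional
probability at least $1-\eps$. If $n_t\ge1$, we also have
$|v_t|\ge F(n_t)/2$ with conditional probability at least $1-\eps$.
Since $F\ge1$, Lemma \ref{dist2} gives
\begin{equation}\label{two}
P(R_t>10F(n_t))\le2\eps,\qquad
P(n_t\ge1,\ R_t<F(n_t)/2)\le2\eps .
\end{equation}

Let $u=t/d\ge1$. The variable $n_t$ is Binomial$(t,2/d)$, so it has
mean $2u$ and variance at most $2u$. As $F$ is nondecreasing and
$F(y)/y$ is nonincreasing, $F(n_t)\le F(u)(1+n_t/u)$. Therefore
$$
EF(n_t)^2\le F(u)^2\Bigl(1+4+\frac{4u^2+2u}{u^2}\Bigr)\le 11F(u)^2 .
$$
Combining this with (\ref{two}) and $R_t\le4J+6$, we obtain
$$
ER_t^2\le1100F(u)^2+2\eps(4J+6)^2\le1101F(u)^2\le(34F(u))^2 .
$$

For the lower bound, the one-sided Chebyshev inequality gives
$$
P(n_t\le u)\le\frac{2u}{2u+u^2}\le\frac23 .
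$$
By (\ref{two}), $R_t\ge F(u)/2$ with probability at least
$1/3-2\eps\ge1/4$, so $ER_t\ge F(u)/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stay}]
It is enough to prove the statements for $\eps<1$ and with $3\eps$ in
place of $\eps$. Let $L=\lceil 2K/\eps\rceil$. Take $J=K$ and
$f(t)=t^\alpha$, with $\alpha>0$ so small that $L^\alpha<2$. Both
graphs then have diameter greater than $K$. Since $f(T)\ge K\ge2$ we
have $T>L\ge K$, and $\lfloor F(n)\rfloor=1$ for all $n\le L$.

The first statement is now Lemma \ref{sum}(i). For the second, Lemmas
\ref{indep} and \ref{sum}(i) show that, with probability at least
$1-2\eps$, we have $|Y_1+\cdots+Y_n|\le4$ for all $n\le L$. By Markov's
inequality $P(n_{Kd}>L)\le 2K/L\le\eps$. Outside the exceptional
events, Lemma \ref{dist2} gives $R_t\le10$ for all $t\le Kd$.
\end{proof}

\end{document}
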